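\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}

\title[Partially segregated harmonic maps of arbitrary order]{On partially segregated harmonic maps of arbitrary order: the optimal H\"older exponent}
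\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers of the Dirichlet energy among maps with $d$ nonnegative components, at most $k-1$ of which may be positive at any point, where $d\ge k\ge 3$. We prove that they are locally of class $C^{0,\alpha_k}$, where $\alpha_k$ is given by a min-max eigenvalue problem on $\Sp^{k-2}$, and that this exponent is optimal in every dimension $N\ge k-1$. One has $\alpha_3=3/4$ and $0.6<\alpha_4<0.62$, and $\alpha_k$ is of order $(\log k)/k$ for large $k$. In the plane the threshold is $3/4$ for all $d$ and $k$, as conjectured by Giaretto and Soave. In any fixed dimension it stays bounded away from zero. The proofs require no classification of blow-ups in higher dimension: we show that every solution of the eigenvalue problem generates an energy minimizing cone.
\end{abstract}

\maketitle

\section{Introduction}

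\noindent This paper is concerned with the sharp H\"older regularity of the minimizers of
\begin{equation}\label{pb}
J(\mf u,\Omega):=\sum_{i=1}^d\int_\Omega|\nabla u_i|^2\,dx,\qquad \mf u(x)\in\Sigma_{d,k}:=\big\{y\in[0,\infty)^d:\ \#\{i: y_i>0\}\le k-1\big\},
\end{equation}
where $\Omega\subset\R^N$ is open, $N\ge2$ and $d\ge k$. The constraint says that any $k$ components have vanishing product, and $k$ is called the \emph{order} of the segregation. We write $\cM^{d,k}(\Omega)$ for the set of maps in $H^1_\loc(\Omega,\Sigma_{d,k})$ that minimize $J$ among compactly supported perturbations with values in $\Sigma_{d,k}$. A \emph{minimizing cone} is a nonzero element of $\cM^{d,k}(\R^N)$ that is homogeneous of positive degree.

For $k=2$ the minimizers are Lipschitz continuous \cite{CL,CTV,GrSc}. For $d=k=3$, Soave and Terracini \cite{ST1,ST2} proved that the optimal regularity is $C^{0,3/4}$ in every dimension. For general $d$ and $k$, Giaretto \cite{Gia} obtained H\"older continuity below a threshold that is at most $2/k$. Giaretto and Soave \cite{GS} then reached every exponent below $k/(2(k-1))$ in the plane. They showed that for $k=4$ the planar threshold is in fact $3/4$, and conjectured the same for $k\ge5$. For $N\ge3$ and $d\ge4$ the optimal exponent was not known in any case with $k\ge 3$.

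To describe it, let $\cA_k(N)$ be the set of maps $\bs\phi\in H^1(\Sp^{N-1},\Sigma_{k,k})$ with no identically zero component. For $k\ge2$, define $\gamma=\gamma_k(N)>0$ by
\begin{equation}\label{minmax}
\gamma(\gamma+N-2)=\min_{\bs\phi\in\cA_k(N)}\ \max_{1\le i\le k}\ \frac{\int_{\Sp^{N-1}}|\nabla\phi_i|^2}{\int_{\Sp^{N-1}}\phi_i^2}.
\end{equation}
Thus one covers the sphere by $k$ sets so as to minimize the largest of the first Dirichlet eigenvalues of their complements. The minimum is attained by the direct method, and it is positive because $k$ positive constants are not admissible. For $k\ge3$ we put
\[
\alpha_k:=\gamma_k(k-1),
\]
the value of the problem on $\Sp^{k-2}$. Our main result is the following.

\begin{theorem}\label{thm: main}
Let $d\ge k\ge3$ and $N\ge2$. Then:
\begin{enumerate}
\item[(i)] Every $\mf u\in\cM^{d,k}(\Omega)$ belongs to $C^{0,\alpha_k}_\loc(\Omega)$.
\item[(ii)] If $N\ge k-1$, the exponent $\alpha_k$ is optimal: $\cM^{d,k}(\R^N)$ contains a minimizing cone of degree $\alpha_k$.
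\item[(iii)] The sequence $\alpha_k$ is strictly decreasing, $\alpha_3=\frac34$, $\frac35<\alpha_4\le\frac{\sqrt5-1}2$, and
\[
(2+o(1))\frac{\log k}{k}\le\alpha_k\le(4+o(1))\frac{\log k}{k}\qquad\text{as }k\to\infty.
\]
\end{enumerate}
\end{theorem}

In particular, the optimal exponent depends neither on $d$ nor, once $N\ge k-1$, on the dimension. The case $d=k=3$ gives a new proof of the optimal regularity theorem of \cite{ST2}, apart from the free boundary information that we quote for the endpoint exponent.

\subsection{The results in detail}

It is easy to see that every minimizing cone has degree at least $\gamma_k(N)$. The difficulty lies in the converse. A solution of \eqref{minmax} need not generate an energy minimizer, and for $N=2$, $k=4$ it does not \cite{GS}. We show that this can only happen in low dimension.

\begin{theorem}\label{thm: sphere}
Let $k\ge3$ and $N\ge k-1$. Then $\gamma_k(N)=\alpha_k$. If $\mf u$ is the $\alpha_k$-homogeneous extension of any solution of \eqref{minmax}, then after a rotation $\mf u$ depends on at most $k-1$ variables, and there are constants $c_i>0$ such that $(c_1u_1,\dots,c_ku_k)\in\cM^{k,k}(\R^N)$.
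\end{theorem}

When the order is large compared with the dimension, minimizers are more regular than \eqref{minmax} suggests. In the plane we settle the conjecture of \cite{GS}.

\begin{theorem}\label{thm: plane}
Let $N=2$ and $d\ge k\ge3$. Every $\mf u\in\cM^{d,k}(\Omega)$ belongs to $C^{0,\alpha}_\loc(\Omega)$ for all $\alpha<3/4$, and to $C^{0,3/4}_\loc(\Omega)$ if $d=k$ or $k\le4$. No exponent larger than $3/4$ is valid for all minimizers.
\end{theorem}

\begin{theorem}\label{thm: fixed dim}
For every $N\ge2$ there is $c(N)>0$ such that $\cM^{d,k}(\Omega)\subset C_\loc^{0,c(N)}(\Omega)$ for all $d\ge k\ge3$. If $k\ge N+1$, no exponent larger than $\alpha_{N+1}$ is valid for all minimizers.
\end{theorem}

\begin{remark}
Theorems \ref{thm: main} and \ref{thm: plane} give the optimal threshold for $k\le4$ in every dimension, for $N=2$ and every order, and whenever $N\ge k-1$. For $3\le N<k-1$ we only obtain the bounds above. For $k\ge4$ we do not identify the solutions of \eqref{minmax}; the natural candidate is the partition given by a regular simplex. It is asked in \cite{GS} whether the tetrahedral cone has the least possible degree for $k=4$, and whether it is minimizing. By Theorem \ref{thm: sphere}, if it solves \eqref{minmax} then it is minimizing. In any case there is a minimizing cone in $\R^3$ whose degree lies between $0.6$ and $0.62$.
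\end{remark}

\subsection{Comparison with earlier methods}

In \cite{ST2} the lower bound $3/4$ comes from a topological argument, which produces a triple point on the unit sphere and lowers the dimension. As explained in \cite{GS}, that argument does not extend to four components. We lower the dimension by a variational argument instead. A translation, corrected by a small linear map, decreases the second order term of all the Rayleigh quotients at once (Lemma \ref{lem: translation}). Translations are used in a similar way for Gaussian isoperimetry and noise stability by McGonagle and Ross \cite{MR}, Milman and Neeman \cite{MN}, and Heilman and Tarter \cite{HT}. Min-max problems on spheres for disjoint sets were studied in \cite{HHT}.

Once an extremal cone is known to be extremal in higher dimension too, its vertex can be placed on the unit sphere. A better competitor for $J$, inserted there at a small scale, would improve \eqref{minmax}. The idea of inserting a rescaled competitor at a singular point comes from \cite[Section 8]{ST2}. The endpoint exponent follows from an inequality for the frequency in the spirit of the \L ojasiewicz--Simon inequality \cite{Sim}. This is the only step that uses a result on partial segregation not proved here, namely the free boundary theorem of \cite{GS}.

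\subsection*{Structure of the paper}
Section \ref{sec: prelim} collects monotonicity and compactness properties. Theorem \ref{thm: sphere} is proved in Section \ref{sec: sphere}, and parts (i) and (ii) of Theorem \ref{thm: main} in Section \ref{sec: holder}. Section \ref{sec: plane} treats the plane. Section \ref{sec: size} contains the estimates for $\alpha_k$ and the proof of Theorem \ref{thm: fixed dim}.

\section{Monotonicity formulae and compactness}\label{sec: prelim}

The material of this section is essentially known \cite{ST2,Gia,GS}; we give short proofs of the quantitative statements we need. Here $d\ge k\ge1$, and constants depend on $N$, $d$ and $k$. We write $S_r=\pa B_r$ and $T(f):=\nabla f\otimes\nabla f-\frac12|\nabla f|^2\,\mathrm{Id}$.

\subsection{The frequency function}

Let $\mf u\in\cM^{d,k}(\Omega)$. Comparing $u_i$ with $(u_i-t\eta)_+$ shows that it is subharmonic. Comparing it with $(1+t\eta)u_i$, and $\mf u$ with $\mf u(x+tX(x))$, gives
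\begin{equation}\label{EL}
\int\nabla u_i\cdot\nabla(\eta u_i)=0\quad\text{for each }i,\qquad\qquad\sum_i\int T(u_i):\nabla X=0,
\end{equation}
for Lipschitz $\eta$ and $X$ with compact support. For balls $B_r\Subset\Omega$ with a fixed center, which we take to be $0$, set
\[
E(r):=r^{2-N}J(\mf u,B_r),\qquad H(r):=r^{1-N}\int_{S_r}|\mf u|^2,\qquad\cN(r):=\frac{E(r)}{H(r)}.
\]
As in \cite[Section 2]{ST2}, the identities \eqref{EL} give
\begin{equation}\label{EH}
rH'=2E=2r^{1-N}\int_{S_r}\mf u\cdot(x\cdot\nabla\mf u),\qquad rE'=2r^{1-N}\int_{S_r}|x\cdot\nabla\mf u|^2 .
\end{equation}
Hence, for $\gamma\in\R$ and $\bs\zeta:=x\cdot\nabla\mf u-\gamma\mf u$,
\begin{equation}\label{zeta}
r^{1-N}\int_{S_r}\mf u\cdot\bs\zeta=(\cN-\gamma)H,\qquad r^{1-N}\int_{S_r}|\bs\zeta|^2=\Big(\frac r2\,\cN'+(\cN-\gamma)^2\Big)H .
\end{equation}
The usual consequences follow. Unless $\mf u$ vanishes in the whole ball, $H$ is positive. The functions $E$, $H$ and $\cN$ are nondecreasing, $(\log H)'=2\cN/r$, and $\cN\equiv\gamma$ on $(0,R)$ only if $\mf u$ is $\gamma$-homogeneous in $B_R$.

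\subsection{Continuity and compactness}

As in \cite{GS}, we use a Lipschitz retraction $\Pi:\R^d\to\Sigma_{d,k}$. One can take $\Pi(y)_i=(y_i-\tau_+)_+$, where $\tau$ is the $k$-th largest coordinate of $y$.

\begin{lemma}\label{lem: compact}
Minimizers are locally H\"older continuous, and $\operatorname{osc}_{B_{r/2}}\mf u\le CE(r)^{1/2}$. A sequence in $\cM^{d,k}(B_R)$ that is bounded in $H^1(B_R)$ has a subsequence converging locally uniformly and in $H^1_\loc(B_R)$ to an element of $\cM^{d,k}(B_R)$.
\end{lemma}

\begin{proof}
Let $A=B_1\setminus\overline{B_{1/2}}$, $\mf c\in\R^d$ and $\frac12\le t<s\le1$. Compare $\mf u$ with $\Pi(\mf u-\eta(\mf u-\mf c))$, where $\eta$ is a cut-off between $B_t$ and $B_s$. This gives
\[
J(\mf u,B_t)\le CJ(\mf u,B_s\setminus B_t)+C(s-t)^{-2}\int_A|\mf u-\mf c|^2 .
\]
By hole filling and the standard iteration lemma \cite[Lemma 6.1]{Giu}, $E(1/2)\le C\int_A|\mf u-\mf c|^2$.

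We claim that $E(1/2)\le\vartheta E(1)$ for a constant $\vartheta<1$. Otherwise there are minimizers $\mf u^n$ with $E_n(1)=1$ and $E_n(1/2)\to1$. Let $\mf c^n$ be their means on $A$. By \eqref{EH}, any weak limit of $\mf u^n-\mf c^n$ in $H^1(A)$ is independent of the radius. Its components are therefore subharmonic on the sphere, hence constant, hence zero. The previous inequality gives $E_n(1/2)\to0$, a contradiction. The claim holds at every center and scale, so Morrey's lemma gives a uniform H\"older estimate and the oscillation bound.

Now let $\mf u^n\to\mf u$ weakly in $H^1(B_R)$ and locally uniformly, and let $\mf v$ be a competitor equal to $\mf u$ outside $B_\rho$, $\rho<R$. Given $\eps>0$, there is an annulus $B_s\setminus B_t$, with $\rho<t<s<R$, on which $\mf u$ and infinitely many $\mf u^n$ have energy at most $\eps$. Comparing these $\mf u^n$ with $\Pi(\eta\mf v+(1-\eta)\mf u^n)$ gives $J(\mf u^n,B_t)\le J(\mf v,B_t)+C\eps+o(1)$. This proves the minimality of $\mf u$ and, with $\mf v=\mf u$, the strong convergence.
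\end{proof}

By continuity, each $u_i$ is harmonic where it is positive. If $u_i>0$ in a ball, the other components form an element of $\cM^{d-1,k-1}$ there.

\begin{lemma}\label{lem: small}
There is $\eps_0>0$ such that, if $\cN(r)\le\eps_0$, some component is positive in $B_{r/2}$.
\end{lemma}

\begin{proof}
We have $\operatorname{osc}_{B_{r/2}}\mf u\le C(\eps_0H(r))^{1/2}$ and $H(r/2)\ge4^{-\eps_0}H(r)$.
\end{proof}

\begin{lemma}\label{lem: pinch}
\emph{(i)} Let $\mf u^n$ be minimizers near $\overline{B_2}$ with $H_n(1)=1$, and suppose that $\cN_n(1/n)$ and $\cN_n(2)$ tend to the same $\gamma>0$. Then a subsequence converges in $H^1(B_1)$ and in $C^0(\overline{B_1})$ to a minimizing cone of degree $\gamma$.

\emph{(ii)} Let $0<a\le b$, and suppose that no minimizing cone in $\cM^{d,k}(\R^N)$ has degree in $[a,b]$. Then the set $\{r: a\le\cN(r)\le b\}$ has $dr/r$-measure bounded independently of the minimizer.
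\end{lemma}

\begin{proof}
In (i) the sequence is bounded in $H^1(B_2)$, and the limit given by Lemma \ref{lem: compact} is nonzero with frequency $\gamma$ on $(0,2)$. If (ii) fails, we find minimizers and intervals $[r_n/n,2r_n]$ on which the frequency lies in $[a,b]$ and varies by at most $b/n$. After rescaling, (i) gives a contradiction.
\end{proof}

\begin{lemma}\label{lem: cone}
Let $\mf u\in\cM^{d,k}(\R^N)$ be a minimizing cone of degree $\gamma$. It has at least $k$ nontrivial components, and the trace of each has Rayleigh quotient $\gamma(\gamma+N-2)$ on $\Sp^{N-1}$. In particular $\gamma\ge\gamma_k(N)$.
\end{lemma}

\begin{proof}
With fewer than $k$ nontrivial components, harmonic replacement would be admissible. The components would then be nonnegative harmonic functions vanishing at the origin, hence zero. Next, \eqref{EL} gives $\int_{B_1}|\nabla u_i|^2=\gamma\int_{S_1}u_i^2$, which is the assertion on the Rayleigh quotient. Any $k$ nontrivial components form an element of $\cA_k(N)$.
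\end{proof}

Discarding the trivial components of a minimizer leaves a minimizer. We use this without further mention.

\section{An overlapping partition problem on the sphere}\label{sec: sphere}

Given $\gamma>0$, we identify a function on $\Sp=\Sp^{N-1}$ with its $\gamma$-homogeneous extension, and set
\[
Q_\gamma(f,g):=\int_{\Sp}\big(\nabla_{\Sp}f\cdot\nabla_{\Sp}g-\gamma(\gamma+N-2)fg\big),\qquad Q_\gamma(f):=Q_\gamma(f,f).
\]
Let $\mu$ be the standard Gaussian measure on $\R^N$. Integrating in polar coordinates, we find for $\gamma$-homogeneous $f$
\begin{equation}\label{gauss}
\int_{\R^N}\big(|\nabla f|^2-\gamma f^2\big)\,d\mu=c_{N,\gamma}\,Q_\gamma(f),\qquad c_{N,\gamma}>0 .
\end{equation}
Adding or removing variables on which $f$ does not depend changes neither the left side nor the finiteness of the Gaussian energy. Hence it does not change the sign of $Q_\gamma(f)$. In particular,
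\begin{equation}\label{mono N}
\gamma_k(N+1)\le\gamma_k(N).
\end{equation}

\begin{lemma}\label{lem: equi}
Let $N\ge3$ and $\bs\phi\in\cA_k(N)$. Suppose that $Q_\gamma(\phi_i)\le0$ for all $i$, with strict inequality for some index $j$. Then $\gamma_k(N)<\gamma$. In particular, $\gamma_{k+1}(N)<\gamma_k(N)$.
\end{lemma}

\begin{proof}
Let $i$ be an index with $Q_\gamma(\phi_i)=0$. Since $Q_\gamma(\phi_i,1)<0$, the distribution $Q_\gamma(\phi_i,\cdot)$ has a point $p$ in its support. Points of $\Sp$ have zero capacity, because $N\ge3$. By truncating $\phi_j$ and multiplying it by a cut-off, we obtain $0\le\tilde\phi_j\le\phi_j$ that vanishes in a neighborhood $V$ of $p$ and still satisfies $Q_\gamma(\tilde\phi_j)<0$.

Choose $f\in C_c^\infty(V)$ with $Q_\gamma(\phi_i,f)<0$. For small $t>0$, the function $\tilde\phi_i=|\phi_i+tf|$ has $Q_\gamma(\tilde\phi_i)<0$. The new $k$-tuple is admissible: in $V$ because $\tilde\phi_j=0$, and outside $V$ because no component has increased. Repeating the construction makes all the inequalities strict. For the last assertion, append the constant $1$ to a solution of \eqref{minmax}.
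\end{proof}

The next identity involves a single function, which need not satisfy any equation.

\begin{lemma}\label{lem: translation}
Let $f$ be $\gamma$-homogeneous with trace in $H^1(\Sp)$. For $a\in\R^N$ put
\[
\Phi_t(x):=x+ta-\kappa t^2(a\cdot x)\,a,\qquad 2\kappa:=2\gamma+N-4 .
\]
There is a linear form $\ell_f$ on $\R^N$ such that, as $t\to0$,
\[
Q_\gamma\big(f\circ\Phi_t|_{\Sp}\big)=Q_\gamma(f)+t\,\ell_f(a)-(2\gamma+N-3)\,t^2\int_{\Sp}|\pa_af|^2+O(t^3).
\]
\end{lemma}

\begin{proof}
On $\Sp$ we have $f\circ\Phi_t=|\Phi_t|^\gamma f(\Phi_t/|\Phi_t|)$, and $\Phi_t/|\Phi_t|$ is a diffeomorphism of $\Sp$ for small $t$. After a change of variables, the left side is the integral of a quadratic form in $(f,\nabla_\Sp f)$ whose coefficients are smooth in $t$. It is therefore smooth in $t$, and its Taylor coefficients are continuous on $H^1(\Sp)$. So it suffices to compute them for $f$ smooth on $\R^N\setminus\{0\}$.

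Let $w=\pa_af$. Then
\[
f\circ\Phi_t=f+tw+t^2\big(\tfrac12\pa_aw-\kappa(a\cdot x)w\big)+O(t^3).
\]
The coefficient of $t$ is $2Q_\gamma(f,w)$, which is linear in $a$. Since $f$ and $w$ are homogeneous of degrees $\gamma$ and $\gamma-1$,
\[
Q_\gamma(f,g)=-\int_\Sp g\,\Delta f,\qquad Q_\gamma(w)=-\int_\Sp w\,\Delta w-(2\gamma+N-3)\int_\Sp w^2 ,
\]
where $\Delta$ is the Laplacian of $\R^N$. With $h=w\Delta f$, the coefficient of $t^2$ is thus
\[
-(2\gamma+N-3)\int_\Sp w^2-\int_\Sp\pa_ah+2\kappa\int_\Sp(a\cdot x)h .
\]
If $h$ is homogeneous of degree $p$, the divergence theorem on annuli gives $\int_\Sp\pa_ah=(p+N-1)\int_\Sp(a\cdot x)h$. Here $p=2\gamma-3$, so the last two terms cancel.
\end{proof}

\begin{proposition}\label{prop: reduction}
Let $N\ge k\ge3$, and let $\mf u$ be the $\gamma_k(N)$-homogeneous extension of a solution of \eqref{minmax}. Then $\mf u$ is invariant under a subspace of dimension at least $N-k+1$, and $\gamma_k(N)=\alpha_k$.
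\end{proposition}

\begin{proof}
Let $\gamma=\gamma_k(N)$, and define $L:\R^N\to\R^k$ by $L(a)=(\ell_{u_i}(a))_i$. The traces of $\mf u\circ\Phi_t$ are admissible for small $t$. Hence the range of $L$ does not contain $(-1,\dots,-1)$, and $\dim\ker L\ge N-k+1$.

Let $a\in\ker L$. If $\pa_au_i\not\equiv0$, then $Q_\gamma(u_i\circ\Phi_t)<0$ for small $t\ne0$, by Lemma \ref{lem: translation}. If $\pa_au_i\equiv0$, then $u_i\circ\Phi_t=u_i$, because $\Phi_t(x)-x$ is parallel to $a$. By Lemma \ref{lem: equi}, the first case occurs for no $i$. So $\mf u$ is a function of $k-1$ variables. Now \eqref{gauss} gives $\gamma_k(k-1)\le\gamma$, and \eqref{mono N} gives the reverse inequality.
\end{proof}

Combining \eqref{mono N}, Lemma \ref{lem: equi} and Proposition \ref{prop: reduction} in dimension $\max\{N,k\}$, we obtain
\begin{equation}\label{order}
\gamma_k(N)\ge\alpha_k,\qquad\gamma_{k'}(N)>\alpha_k\quad\text{for }2\le k'<k,\qquad\text{for all }N\ge2 .
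\end{equation}
In particular $\alpha_k$ is strictly decreasing. On the circle, some component of any $\bs\phi\in\cA_3(2)$ is positive on a set of length at most $4\pi/3$, so its Rayleigh quotient is at least $(3/4)^2$. Three equally spaced arcs of that length give equality. Hence $\alpha_3=3/4$, and $\alpha_k\le3/4$ for all $k\ge3$.

\begin{proof}[Proof of Theorem \ref{thm: sphere}]
Put $n=k-1$ and $\gamma=\alpha_k$. By Proposition \ref{prop: reduction}, we may assume that $\mf u$ is a function on $\R^n$ with $Q_\gamma(u_i)\le0$ for all $i$, and only the minimality remains to be proved. Regard $\mf u$ as a function on $\R^{n+1}$, independent of the last variable. Let $\mathcal C\subset\R^k$ be the set of vectors
\[
\mf e(\mf v):=\Big(\int_{\R^{n+1}}\big(|\nabla v_i|^2-|\nabla u_i|^2\big)\Big)_{i=1}^k ,
\]
where $\mf v\in H^1_\loc(\R^{n+1},\Sigma_{k,k})$ and $\mf v-\mf u$ has compact support.

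\smallskip
\emph{Step 1) $\mathcal C$ is a convex cone.} Replacing $\mf v$ by $r^\gamma\mf v(\cdot/r)$ multiplies $\mf e(\mf v)$ by $r^{n-1+2\gamma}$. Two perturbations can be translated along the last axis until their supports are disjoint, and their vectors then add.

\smallskip
\emph{Step 2) $\mathcal C$ does not meet the open negative orthant.} Regard $\mf u$ as a function on $\R^{n+2}$. Parametrize the upper half of $\Sp^{n+1}$ by the first $n+1$ coordinates $z$. In this chart the trace of $\mf u$ is exactly $\mf u(z)$, and the metric is $\mathrm{Id}+O(|z|^2)$. For small $r$, replace $\mf u(z)$ by $r^\gamma\mf v(z/r)$ near $z=0$. The result belongs to $\cA_k(n+2)$, and $Q_\gamma(u_i)$ changes by
\[
r^{n-1+2\gamma}\big(e_i(\mf v)+O(r^2)\big).
\]
If all the $e_i(\mf v)$ were negative, we would get $\gamma_k(n+2)<\alpha_k$, contrary to Proposition \ref{prop: reduction}.

\smallskip
\emph{Step 3) The multipliers.} By separation, there is $\mf m\in[0,\infty)^k\setminus\{0\}$ with $\mf m\cdot\mf e\ge0$ on $\mathcal C$. Suppose that $m_j=0$, and take $i$ with $m_i>0$. Multiply $u_j$ by a cut-off that vanishes in $B_1$, and replace $u_i$ in $B_1$ by its harmonic extension. This is admissible. The function $u_i$ is nonnegative, nontrivial and homogeneous of positive degree, so it is not harmonic in $B_1$. Hence $\mf m\cdot\mf e<0$, a contradiction. So all the $m_i$ are positive, and $\mf U:=(\sqrt{m_i}\,u_i)_i\in\cM^{k,k}(\R^{n+1})$.

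\smallskip
\emph{Step 4) Other dimensions.} Suppose that a competitor $\mf V$ lowers the energy of $\mf U$ in $\R^n$. Let $\chi$ be a $1$-Lipschitz cut-off equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$. The map $\Pi(\mf U+\chi(x_{n+1})(\mf V-\mf U))$ gains an amount proportional to $R$ at a bounded cost, contradicting Step 3. Thus $\mf U\in\cM^{k,k}(\R^n)$. Applying this on almost every slice shows that $\mf U\in\cM^{k,k}(\R^N)$ for all $N\ge n$.
\end{proof}

\section{H\"older bounds and $C^{0,\alpha_k}$ regularity}\label{sec: holder}

By Lemma \ref{lem: cone} and \eqref{order}, no minimizing cone has degree below $\alpha_k$. This is enough for every exponent smaller than $\alpha_k$. To reach $\alpha_k$ itself, we must show that the frequency cannot stay slightly below $\alpha_k$ over too many scales.

\subsection{An inequality for the frequency}

In this subsection $d\ge k\ge3$ and $\gamma=\alpha_k$. We use the following part of \cite[Theorem 1.7]{GS}.

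\begin{theorem}[Giaretto--Soave]\label{thm: GS}
Let $\mf v\in\cM^{k,k}(\R^N)$ have no trivial component, and let $m(x)$ be the number of components vanishing at $x$. The sets $\{m\ge2\}$ and $\{m\ge3\}$ have Hausdorff dimension at most $N-1$ and $N-2$, respectively. Each set $\{v_i=0\}$ is the closure of its interior.
\end{theorem}

We shall also use an elementary formula. If $f$ is harmonic and positive on one side of a smooth hypersurface $\Gamma$, and vanishes on $\Gamma$ and on the other side, then
\begin{equation}\label{jump}
\int T(f):\nabla X=\frac12\int_\Gamma|\nabla f|^2\,X\cdot\nu ,
\end{equation}
where $\nu$ points out of $\{f>0\}$.

\begin{lemma}\label{lem: nondeg}
Let $\mf U\in\cM^{d,k}(\R^N)$ be a minimizing cone of degree $\gamma$, and let $I$ be the set of its nontrivial components. Then $|I|=k$. Moreover, if $b_i\in\R$ and $\sum_{i\in I}b_iT(U_i)$ is divergence free in $B_1$, then all the $b_i$ are equal.
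\end{lemma}

\begin{proof}
Suppose that $|I|>k$, and let $i\ne j$ be in $I$. The function $f=(U_i^2+U_j^2)^{1/2}$, together with $k-1$ other nontrivial components, forms an element of $\cA_k(N)$. On $\{f>0\}$,
\[
|\nabla f|^2=|\nabla U_i|^2+|\nabla U_j|^2-f^{-2}|U_i\nabla U_j-U_j\nabla U_i|^2 .
\]
By Lemma \ref{lem: cone}, $Q_\gamma(U_l)=0$ for all $l$. Lemma \ref{lem: equi}, applied in dimension $\max\{N,k\}$, excludes $Q_\gamma(f)<0$. Therefore $U_i\nabla U_j=U_j\nabla U_i$ almost everywhere.

It follows that on a connected component $\omega$ of $\{U_i>0\}$ every $U_j$ is a constant multiple of $U_i$. By the constraint, some $U_j$ with $j\in I$ vanishes on $\omega$. The trace of $U_i\chi_\omega$ is a Dirichlet eigenfunction with eigenvalue $\gamma(\gamma+N-2)$. The pair $(U_i\chi_\omega,U_j)$ then gives $\gamma_2(N)\le\gamma$, contrary to \eqref{order}. So $|I|=k$.

Apply Theorem \ref{thm: GS} to $(U_i)_{i\in I}$. The open set $W=B_1\cap\{m\le2\}$ is connected, since it is obtained from $B_1$ by removing a closed set of zero $\mathcal H^{N-1}$ measure. Let $x\in W$ and $U_i(x)=U_j(x)=0$ with $i\ne j$. Near $x$ the other components are positive and harmonic, and $(U_i,U_j)$ is a minimizer with values in $\Sigma_{2,2}$. Hence $h=U_i-U_j$ is harmonic near $x$, with $U_i=h_+$ and $U_j=h_-$. Since $\{m\ge2\}$ has empty interior, $h\not\equiv0$. So $h$ changes sign and has zeros with nonvanishing gradient, and \eqref{jump} at such a zero gives $b_i=b_j$.

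We can thus define $b(x):=b_i$ for $x\in W\cap\{U_i=0\}$. This function is locally constant, hence constant on $W$. Each set $\{U_i=0\}$ is a cone with nonempty interior, so it meets $W$.
\end{proof}

We now transfer \eqref{minmax} to the unit ball. Let $\rho(x)=1-|x|^2$ and
\[
\cQ(f,g):=\int_{B_1}\big(\nabla f\cdot\nabla g-(x\cdot\nabla f)(x\cdot\nabla g)-\gamma(\gamma+N+4)fg\big)\rho^2\,dx .
\]
Regard $f\in H^1(B_1)$ as a function on $\Sp^{N+5}\subset\R^N\times\R^6$ that depends only on $x\in\R^N$. Then $\cQ(f):=\cQ(f,f)$ is a fixed positive multiple of $Q_\gamma(f)$ on that sphere. By \eqref{order},
\begin{equation}\label{ball minmax}
\max_i\cQ(v_i)\ge0\qquad\text{for every }\mf v\in H^1(B_1,\Sigma_{k,k}).
\end{equation}
For $X\in C_c^\infty(B_1,\R^N)$, let $\delta\cQ(f;X)$ be the derivative at $t=0$ of $\cQ(f(x+tX))$. A change of variables shows that it is a continuous quadratic form in $f\in H^1(B_1)$.

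\begin{lemma}\label{lem: identities}
Let $f\in H^1(B_1)$ and $\zeta=x\cdot\nabla f-\gamma f$. Then
\begin{gather}
\cQ(f)=\int_{B_1}\nabla f\cdot\nabla(\rho^2f)+\int_{B_1}\zeta\,(4\rho f-\rho^2\zeta),\label{id1}\\
\Big|\delta\cQ(f;X)-2\int_{B_1}T(f):\nabla(\rho^2X)\Big|\le C_X\|\zeta\|_{L^2(B_1)}\|f\|_{H^1(B_1)} .\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $f$ smooth. Substitute $x\cdot\nabla f=\zeta+\gamma f$ in $\cQ(f,g)$ and integrate the term $-\gamma\rho^2f\,x\cdot\nabla g$ by parts. Since $\nabla\rho^2=-4\rho x$ and $\operatorname{div}(\rho^2x)=(N+4)\rho^2-4\rho$, the terms in $fg$ cancel, and
\[
\cQ(f,g)=\int\nabla f\cdot\nabla(\rho^2g)+\int\zeta\big((\gamma\rho^2+4\rho)g-\rho^2\,x\cdot\nabla g\big).
\]
Taking $g=f$ gives \eqref{id1}. For $g=X\cdot\nabla f$ we have $\delta\cQ(f;X)=2\cQ(f,g)$, and the first integral equals $\int T(f):\nabla(\rho^2X)$. Moreover
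\[
x\cdot\nabla g=X\cdot\nabla\zeta+\big((x\cdot\nabla)X+(\gamma-1)X\big)\cdot\nabla f .
\]
The only term with second derivatives is $-\int\rho^2\zeta\,X\cdot\nabla\zeta=\frac12\int\zeta^2\operatorname{div}(\rho^2X)$, and \eqref{id2} follows.
\end{proof}

\begin{proposition}\label{prop: loj}
There are $\eps_1,C>0$ with the following property. Let $\mf v$ be a minimizer near $\overline{B_2}$ with values in $\Sigma_{d,k}$, and suppose that $\gamma-\eps_1\le\cN(\eps_1)\le\cN(2)\le\gamma$. Then $D:=\gamma-\cN$ satisfies
\[
D(1)\le C\int_0^1\big(D(s)-D(1)\big)\,ds .
\]
\end{proposition}

\begin{proof}
Suppose that this fails for minimizers $\mf v^n$, with $\eps_1=1/n$ and $C=n$, normalized by $H_n(1)=1$. By Lemma \ref{lem: pinch}, we may assume that $\mf v^n$ converges in $H^1(B_1)$ and uniformly to a minimizing cone $\mf U$ of degree $\gamma$. Let $I$ be as in Lemma \ref{lem: nondeg}. We write $\mf v=\mf v^n$ for large $n$, and put $\bs\zeta=x\cdot\nabla\mf v-\gamma\mf v$ and $Z=\|\bs\zeta\|_{L^2(B_1)}$. Constants may depend on $\mf U$, but not on $n$. By \eqref{EL} and \eqref{id1},
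\begin{equation}\label{Qsmall}
|\cQ(v_i)|\le CZ\quad\text{for all }i,\qquad\quad\sum_{i=1}^d\cQ(v_i)\le4\int_{B_1}\rho\,\mf v\cdot\bs\zeta .
\end{equation}

\smallskip
\emph{Step 1) The components outside $I$.} Let $j\notin I$. Where $v_j>0$, at least two of the $v_i$ with $i\in I$ vanish. By uniform convergence and Theorem \ref{thm: GS}, the measure of $\{v_j>0\}\cap B_1$ tends to $0$. The Sobolev inequality on $\Sp^{N+5}$ then gives, for large $n$,
\[
\cQ(v_j)\ge\frac12\int_{B_1}\big(|\nabla v_j|^2-(x\cdot\nabla v_j)^2\big)\rho^2\ge\frac12\int_{B_1}|\nabla v_j|^2\rho^3\ge0 .
\]
Hence $|\int T(v_j):\nabla(\rho^2X)|\le C_XZ$ for each $X\in C_c^\infty(B_1,\R^N)$. Together with \eqref{EL} and \eqref{id2}, this yields
\begin{equation}\label{gradsmall}
\Big|\sum_{i\in I}\delta\cQ(v_i;X)\Big|\le C_XZ .
\end{equation}

\smallskip
\emph{Step 2) Making the values of $\cQ$ equal.} By \eqref{id2}, \eqref{EL} and Lemma \ref{lem: nondeg}, the range of $X\mapsto(\delta\cQ(U_i;X))_{i\in I}$ is the hyperplane orthogonal to $(1,\dots,1)$. Choose $X_1,\dots,X_{k-1}$ whose images form a basis of it. For $\sigma\in\R^{k-1}$ small, let $v_i^\sigma(x)=v_i(x+\sum_l\sigma_lX_l(x))$. Consider the system
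\[
\cQ(v_i^\sigma)=q\qquad(i\in I)
\]
in the unknowns $(\sigma,q)\in\R^k$. By a change of variables, it depends smoothly on $(\mf v,\sigma,q)\in H^1\times\R^k$. At $(\mf U,0,0)$ it is satisfied, and its differential in $(\sigma,q)$ is invertible. The implicit function theorem and \eqref{Qsmall} give a solution with $|\sigma|\le CZ$. By \eqref{ball minmax}, $q\ge0$. Summing over $i\in I$ and using Taylor's formula with \eqref{gradsmall}, we get
\[
0\le kq\le\sum_{i\in I}\cQ(v_i)+CZ^2 .
\]
By Step 1 and \eqref{Qsmall}, we conclude that $-\int_{B_1}\rho\,\mf v\cdot\bs\zeta\le CZ^2$.

\smallskip
\emph{Step 3) Conclusion.} On $(0,1)$ we have $0\le D(1)\le D(r)\le\gamma$ and $r^{2\gamma}\le H(r)\le1$. By \eqref{zeta}, the last inequality gives
\[
D(1)\le C\int_0^1\Big(-\frac r2D'(r)+D(r)^2\Big)r^{N-1}dr\le CD(1)^2+C\int_0^1\big(D(r)-D(1)\big)\,dr .
\]
Here we integrated by parts and used $D(r)^2\le D(1)^2+2\gamma(D(r)-D(1))$. Since $D(1)\le1/n$, the quadratic term can be absorbed. This contradicts the choice of $\mf v^n$.
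\end{proof}

\subsection{Proof of Theorem \ref{thm: main}, parts (i) and (ii)}

Fix $N$ and $\alpha\in(0,1)$. We say that $(d,k)$ has \emph{property $(P_\alpha)$} if there is a constant $C$ such that
\[
E(r)\le C(r/R)^{2\alpha}E(R)\qquad\text{for }0<r\le R,
\]
for every $\mf u\in\cM^{d,k}(\Omega)$ and every ball $B_R(x_0)\Subset\Omega$. By Morrey's lemma, this implies $\cM^{d,k}(\Omega)\subset C^{0,\alpha}_\loc(\Omega)$. The property is trivial for $k=1$.

\begin{proposition}\label{prop: induction}
Let $d\ge k\ge2$, and suppose that $(d-1,k-1)$ has property $(P_\alpha)$. Then $(d,k)$ has property $(P_\alpha)$ in each of the following cases:
\begin{enumerate}
\item[(1)] every minimizing cone in $\cM^{d,k}(\R^N)$ has degree larger than $\alpha$;
\item[(2)] $k\ge3$ and $\alpha=\alpha_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $x_0=0$, $R=1$ and $\mf u\not\equiv0$ in $B_1$. Let $\eps_0$ be as in Lemma \ref{lem: small}. We first show that
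\begin{equation}\label{dini}
\int_{\{r\le1:\ \cN(r)\ge\eps_0\}}\big(\alpha-\cN(r)\big)_+\frac{dr}r\le C .
\end{equation}
In case (1) this is Lemma \ref{lem: pinch}(ii). In case (2), the same lemma controls the radii with $\eps_0\le\cN\le\alpha-\eps_1$. Let $[a,b]$ be any compact interval of radii on which $\alpha-\eps_1\le\cN\le\alpha$. Since $0\le D\le\alpha$ on $(0,b]$, it suffices to bound the integral of $D/r$ over $[a',b']=[a/\eps_1,b/2]$, when this interval is not empty. Applying Proposition \ref{prop: loj} at each scale $r\in[a',b']$ gives
\[
\int_{a'}^{b'}D(r)\frac{dr}r\le C\int_0^1\!\int_{a'}^{b'}\big(D(sr)-D(r)\big)\frac{dr}r\,ds\le C\int_0^1\!\int_{sa'}^{a'}D(r)\frac{dr}r\,ds\le C\alpha\int_0^1\log\frac1s\,ds .
\]
This proves \eqref{dini}.

Let $r_0$ be the supremum of the radii $r\le1$ with $\cN(r)<\eps_0$, or $0$ if there are none. If $r_0>0$, some component is positive and harmonic in $B_{r_0/2}$, and the others form an element of $\cM^{d-1,k-1}(B_{r_0/2})$. Therefore
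\[
E(r)\le C(r/r_0)^{2\alpha}E(r_0)\qquad\text{for }r\le r_0 .
\]
If $r_0=1$ we are done. Otherwise $H(1)\le E(1)/\eps_0$. Integrating $(\log H)'=2\cN/r$ and using \eqref{dini}, we get $H(r)\le Cr^{2\alpha}E(1)$ for $r_0\le r\le1$. By \eqref{EH}, $E(r)\le H(2r)$ for $r\le1/2$. Since $E$ is nondecreasing, $E(r)\le Cr^{2\alpha}E(1)$ for $r_0\le r\le1$. The two estimates together give $(P_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(i) and (ii)]
Let $\alpha=\alpha_k$, and apply Proposition \ref{prop: induction} to the pairs $(d-k+k',k')$ for $k'=2,\dots,k$. For $k'<k$ we are in case (1), by Lemma \ref{lem: cone} and \eqref{order}. For $k'=k$ we are in case (2). This proves (i).

For (ii), append $d-k$ zero components to the cone given by Theorem \ref{thm: sphere}. The result is a minimizer, because the projection onto the first $k$ coordinates is $1$-Lipschitz and maps $\Sigma_{d,k}$ into $\Sigma_{k,k}$.
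\end{proof}

Singularities of lower order occur as well.

\begin{lemma}\label{lem: lower order}
Let $3\le k'\le k\le d$ and $N\ge k'-1$. There is $\mf u\in\cM^{d,k}(B_1)$ that is not in $C^{0,\alpha}_\loc(B_1)$ for any $\alpha>\alpha_{k'}$.
\end{lemma}

\begin{proof}
We may assume that $k'<k$. Let $\mf U\in\cM^{k',k'}(\R^N)$ be a minimizing cone of degree $\alpha_{k'}$. Put $M=\max_{\overline{B_1}}|\mf U|$ and $c=\pi M/2$, and let $\mf u=(\mf U,c,\dots,c,0,\dots,0)$, with $k-k'$ entries equal to $c$. Let $P$ be the nearest point projection of $\R^{k'}$ onto the closed ball of radius $M$, and define
\[
F(y):=\sin\big(\tau(y)/M\big)\,P(y_1,\dots,y_{k'}),\qquad\tau(y):=\min\{c,y_{k'+1},\dots,y_k\}.
\]
By the Cauchy--Schwarz inequality, $F$ is $1$-Lipschitz on $[0,\infty)^d$. It maps $\Sigma_{d,k}$ into $\Sigma_{k',k'}$, and $F(\mf u)=\mf U$ in $B_1$. Hence every competitor $\mf v$ satisfies $J(\mf v,B_1)\ge J(F(\mf v),B_1)\ge J(\mf U,B_1)=J(\mf u,B_1)$.
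\end{proof}

\section{Further results in dimension 2}\label{sec: plane}

In the plane, a cone of degree less than one can be translated at a cost that vanishes at infinity. We exploit this by translating different components in different directions.

\begin{proposition}\label{prop: plane}
Let $k\ge2$, and let $\mf u\in\cM^{d,k}(\R^2)$ be a minimizing cone of degree $\gamma<1$ with no trivial component. Then $\gamma=\dfrac d{2(k-1)}$ and $\gamma\ge\dfrac34$.
\end{proposition}

\begin{proof}
We use the following observation twice.

\smallskip
\noindent(R) \emph{Let $\mf v$ be admissible. Suppose that in some disc $v_i$ is not harmonic, and that at almost every point of the disc at most $k-2$ of the other components are positive. Then the harmonic replacement of $v_i$ in that disc is admissible and strictly lowers the energy.}

\smallskip
\emph{Step 1) The shape of the cone.} Write $u_i=r^\gamma\phi_i(\vartheta)$, so that $\phi_i''+\gamma^2\phi_i=0$ where $\phi_i>0$. Such a function must vanish somewhere on the circle, and it is positive on arcs of length $\pi/\gamma>\pi$. So there is exactly one such arc, on which $\phi_i=c_i\sin(\gamma(\vartheta-\vartheta_i))$. The set $A_i=\{u_i=0\}$ is a sector of opening
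\[
\theta=2\pi-\pi/\gamma<\pi .
\]
The sectors cover the plane, so $\theta>0$ and $\gamma>1/2$. On both sides of $A_i$ we have $|\nabla u_i|=\gamma c_ir^{\gamma-1}$.

By \eqref{EL} and \eqref{jump}, on any ray the sum of $c_i^2$ over the sectors that start there equals the sum over those that end there. In particular, wherever one sector starts another one ends, and conversely. By (R), exactly $k-1$ components are positive just inside each side of each sector. Hence exactly $k-1$ components are positive on both sides of every boundary ray, and so almost everywhere. It follows that the same number of sectors start and end on each ray. It also follows that $d\pi/\gamma=2\pi(k-1)$, which is the first assertion.

\smallskip
\emph{Step 2) Moving three sectors.} Suppose that $\gamma<3/4$, that is, $\theta<2\pi/3$. After a rotation, one of the sectors is $C_0=\{|\vartheta|\le\theta/2\}$. Let $C_j$ be its rotation by $j\theta$, and let $I_j=\{i:A_i=C_j\}$. By Step 1, the numbers $|I_j|$ and $\sum_{i\in I_j}c_i^2$ do not depend on $j$. The sectors $C_{-1}$, $C_0$, $C_1$ have disjoint interiors, and none of them equals $C_2$.

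Let $\ell_j(x)=x_1\cos j\theta+x_2\sin j\theta$, so that $C_j=\{\ell_j\ge\ell_{j-1},\ \ell_j\ge\ell_{j+1}\}$. For $t\ge0$ define
\[
C_0^t=\{\ell_0+t\ge\ell_{1},\ \ell_0+t\ge\ell_{-1}\},\qquad C^t_{\pm1}=\{\ell_{\pm1}\ge\ell_0+t,\ \ell_{\pm1}\ge\ell_{\pm2}\}.
\]
These are translates, $C_j^t=C_j+ta_j$. The vectors $a_0$ and $a_{\pm1}$ have the same component normal to the ray $C_0\cap C_{\pm1}$, and $a_{\pm1}$ is parallel to the other side of $C_{\pm1}$. Moreover,
\begin{equation}\label{cover}
C_{-1}\cup C_0\cup C_1\subset C^t_{-1}\cup C^t_0\cup C^t_1 .
\end{equation}
Indeed, $C_0\subset C_0^t$. If $x\in C_1\setminus C_1^t$, then $\ell_0(x)+t>\ell_1(x)$. Since $3\theta/2<\pi$, the point $x$ lies in the upper half-plane, where $\ell_1\ge\ell_{-1}$. So $x\in C_0^t$. The case of $C_{-1}$ is symmetric.

Let $\eta\in C_c^\infty(B_2)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $\eta_R=\eta(\cdot/R)$. Define
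\[
v_i^R(x):=u_i\big(x-\eta_R(x)a_j\big)\quad\text{if }i\in I_j,\ j\in\{-1,0,1\},\qquad v_i^R:=u_i\quad\text{otherwise}.
\]
For these $i$ we have $v_i^R(x)=0$ exactly when $x\in C_j^t$ with $t=\eta_R(x)$. The three sets $I_j$ have the same cardinality. By \eqref{cover}, at almost every point $\mf v^R$ has at least as many vanishing components as $\mf u$. So $\mf v^R$ is admissible.

\smallskip
\emph{Step 3) The cost tends to zero.} We have $|\nabla\eta_R|^2+|\nabla^2\eta_R|\le CR^{-2}$. For large $R$ and $i\in I_j$, a change of variables and \eqref{jump} give
\begin{align*}
\int_{B_{3R}}\big(|\nabla v_i^R|^2-|\nabla u_i|^2\big)&=-2\int T(u_i):\nabla(\eta_Ra_j)+O(R^{2\gamma-2})\\
&=-\gamma^2c_i^2\int_{\pa C_j}r^{2\gamma-2}\,\eta_R\;a_j\cdot\nu+O(R^{2\gamma-2}).
\end{align*}
There is no contribution from the origin, since $\gamma>1/2$. Now sum over $i$. The outer sides of $C_{\pm1}$ contribute nothing. On each of the rays $C_0\cap C_{\pm1}$ the two contributions cancel, because the total weights are equal and the normals are opposite. Hence $J(\mf v^R,B_{3R})-J(\mf u,B_{3R})\to0$.

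\smallskip
\emph{Step 4) A fixed gain.} The origin is interior to $C_0^1$. So the components $v_l^R$ with $l\in I_0$ vanish in a disc $B_\delta$ that is independent of $R$. Take $x_0\in B_\delta\setminus\{0\}$ on the ray $\vartheta=3\theta/2$, and take $i\in I_2$. Then $v_i^R=u_i$ is not harmonic near $x_0$.

On the side $\vartheta<3\theta/2$ we have $v_i^R>0$, so at most $k-2$ other components are positive. On the side $\vartheta>3\theta/2$, points near $x_0$ lie outside $C_{-1}\cup C_0\cup C_1$. There all the components of $\mf u$ in $I_{-1}\cup I_0\cup I_1$ are positive, whereas those of $\mf v^R$ in $I_0$ vanish. So again at most $k-2$ components of $\mf v^R$ are positive. By (R), the energy of $\mf v^R$ can be lowered by an amount independent of $R$. For large $R$, this contradicts the minimality of $\mf u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: plane}]
Apply Proposition \ref{prop: induction} to the pairs $(d-k+k',k')$ for $k'=2,\dots,k$. If $\alpha<3/4$, case (1) holds at every step, by Proposition \ref{prop: plane}.

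Let $\alpha=3/4$. Case (1) holds for $k'=2$, by \eqref{order}, and case (2) holds for $k'=3$. For $k'\ge4$, a minimizing cone of degree $3/4$ with $d'$ nontrivial components would satisfy $2d'=3(k'-1)$. This is impossible if $k'=4$. It is also impossible if $d=k$, since then $d'=k'$. So case (1) holds in these situations. Optimality follows from Lemma \ref{lem: lower order} with $k'=3$.
\end{proof}

\section{The size of the optimal exponent}\label{sec: size}

\subsection{Proof of Theorem \ref{thm: main}, part (iii)}

The monotonicity of $\alpha_k$ and the value of $\alpha_3$ were obtained in Section \ref{sec: sphere}. For the lower bounds, note that some component of any $\bs\phi\in\cA_k(N)$ vanishes on a fraction at least $1/k$ of the sphere.

\smallskip
\emph{Lower bound for $\alpha_4$.} By the Faber--Krahn inequality on $\Sp^2$ \cite{Sp}, $\alpha_4(\alpha_4+1)$ is at least the first Dirichlet eigenvalue of the cap of radius $2\pi/3$. It therefore suffices to show that the Legendre function $P_\nu(\cos\vartheta)$ with $\nu=3/5$ is positive for $0\le\vartheta\le2\pi/3$. With $z=\sin^2(\vartheta/2)\le3/4$,
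\[
P_\nu(\cos\vartheta)=1-\sum_{n\ge1}b_nz^n,\qquad b_1=\nu(\nu+1),\qquad\frac{b_{n+1}}{b_n}=\frac{(n-\nu)(n+1+\nu)}{(n+1)^2}\in(0,1).
\]
At $z=3/4$ the first ten terms of the series add up to less than $0.9935$, and the tenth is less than $0.0019$. The remaining terms then add up to less than $0.0057$, so the total is less than $1$.

\smallskip
\emph{Upper bound for $\alpha_4$.} Divide $\Sp^2$ into the four triangles of a regular tetrahedron. Map the $i$-th triangle onto the spherical triangle $\{y\in\Sigma_{4,4}:|y|=1,\ y_i=0\}$ by the conformal or anticonformal map that sends the vertex opposite to the $j$-th triangle to $e_j$, for each $j\ne i$. These maps are unique, hence equivariant under the symmetric group, and so they agree on common edges. They define $\bs\phi\in\cA_4(3)$ with $|\bs\phi|=1$. Its energy is twice the area of its image, that is, $2\cdot4\cdot\frac\pi2=4\pi$. By symmetry, all the Rayleigh quotients equal $1$. Hence $\alpha_4(\alpha_4+1)\le1$.

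\smallskip
\emph{Lower bound for large $k$.} By \eqref{gauss}, there is a nonzero $f\ge0$ with $\mu(f=0)\ge1/k$ and $\int|\nabla f|^2d\mu\le\alpha_k\int f^2d\mu$. Let $G$ be the standard normal distribution function, and let $G(b)=1-1/k$. Ehrhard's rearrangement \cite{Eh} preserves the distribution of $f$ and does not increase its Gaussian energy. We may thus assume that $f$ is a nonincreasing function of one variable that vanishes on $[b,\infty)$. Then $\int f\,d\mu=\int_{-\infty}^b|f'|G$. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality give
\[
\int f^2d\mu\le\int|f'|^2d\mu+\Big(\int f\,d\mu\Big)^2\le\Big(1+\int_{-\infty}^b\frac{G^2}{G'}\Big)\int|f'|^2d\mu .
\]
As $k\to\infty$,
\[
\int_{-\infty}^b\frac{G^2}{G'}\sim\frac1{b\,G'(b)}\sim\frac k{b^2}\sim\frac k{2\log k},
\]
which gives the lower bound.

\smallskip
\emph{Upper bound for large $k$.} On $\R^k$, put $t=\sqrt{2\log k}$ and
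\[
g_i(x)=\max_{j\ne i}x_j-x_i,\qquad f_i=1-e^{-t(g_i)_+}.
\]
Then $f_1\cdots f_k\equiv0$, and $\mu(g_i\le0)=1/k$. For $0<s\le t$, a shift of the variable $x_i$, symmetry and Jensen's inequality give
\[
\mu(g_i<s)=\frac{e^{-s^2/2}}k\int e^{s\max_jx_j}\,d\mu\le\frac1k\big(ke^{t^2/2}\big)^{s/t}=\frac{e^{st}}k .
\]
The resulting bound is trivial for $s>t$. Since $|\nabla g_i|^2=2$,
\begin{gather*}
\int|\nabla f_i|^2d\mu=2t^2\int_0^\infty2te^{-2ts}\mu(0<g_i<s)\,ds\le\frac{2t^2}k=\frac{4\log k}k,\\
\int f_i^2\,d\mu\ge1-2\int_0^\infty te^{-ts}\min\Big\{1,\frac{e^{st}}k\Big\}\,ds=1-\frac{2+2\log k}k .
\end{gather*}
Use the functions $f_i(\sqrt Nx_1,\dots,\sqrt Nx_k)$ in \eqref{minmax}. As $N\to\infty$, the density of $\sqrt N(x_1,\dots,x_k)$ under the uniform probability on $\Sp^{N-1}$ converges in $L^1$ to that of $\mu$. Moreover $\gamma_k(N)=\alpha_k$ for all large $N$. Dividing \eqref{minmax} by $N$ and passing to the limit, we obtain
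\[
\alpha_k\le\frac{4\log k}{k-2-2\log k}
\]
whenever the denominator is positive. \qed

\subsection{Proof of Theorem \ref{thm: fixed dim}}

The second assertion is Lemma \ref{lem: lower order} with $k'=N+1$. For the first, by Proposition \ref{prop: induction} it is enough to bound the degree $\gamma$ of a minimizing cone $\mf u\in\cM^{d,k}(\R^N)$ from below in terms of $N$ alone. We may assume that $\gamma\le1/2$, that no component is trivial, and that $\int_{S_1}|\mf u|^2=1$. In this proof, constants depend only on $N$. Put
\[
\beta=\frac{d-k+1}d .
\]

Consider the $d-k+1$ components with the smallest norms in $L^2(S_1)$. Their squared norms add up to at most $\beta$. Multiply them by a cut-off that vanishes in $B_1$ and equals $1$ outside $B_2$, and replace the other $k-1$ components in $B_1$ by their harmonic extensions. The resulting map is admissible, and its energy in $B_2\setminus B_1$ exceeds that of $\mf u$ by at most $C\beta$. By expansion in spherical harmonics, the harmonic extension of $\phi$ has energy at most $(N-1)^{-1}\int_{S_1}|\nabla_\Sp\phi|^2$. Since $J(\mf u,B_1)=\gamma$, minimality and Lemma \ref{lem: cone} give
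\[
\gamma\le\frac{\gamma(\gamma+N-2)}{N-1}+C\beta .
\]
As $\gamma\le1/2$, it follows that $\gamma\le C\beta$.

On the other hand, at least $d-k+1$ components vanish at every point. So the trace $\phi$ of some component vanishes on a fraction at least $\beta$ of the sphere. Fix $q=q(N)>2$ such that $H^1(\Sp^{N-1})\subset L^q(\Sp^{N-1})$, and let $\bar\phi$ be the mean of $\phi$. Then
\[
\beta^{1/q}\bar\phi\le C\|\phi-\bar\phi\|_{L^q}\le C\|\nabla_\Sp\phi\|_{L^2},
\]
and therefore $\|\phi\|_{L^2}\le C\beta^{-1/q}\|\nabla_\Sp\phi\|_{L^2}$. By Lemma \ref{lem: cone}, this means that $\beta^{2/q}\le C\gamma$. Combining the two estimates gives $\gamma\le C\gamma^{q/2}$, and so $\gamma$ is bounded below by a positive constant depending only on $N$. \qed

\end{document}
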